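\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{times}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Basins of attraction and bifurcations for potential operators:\\
A short proof of Lu's theorem of Rabinowitz type\thanks{2020 {\it Mathematics Subject Classification.} 58E07, 58E09, 47J15.
{\it Key words and phrases.} Bifurcation, potential operator, gradient flow.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Lu extended the Rabinowitz bifurcation theorem to a class of potential operators which are only G\^ateaux differentiable. We give a short, self-contained proof of his theorem which uses no splitting theorem, homology or minimax principle. The contraction principle reduces the problem to finite dimension. There we take one parameter on each side of the eigenvalue and intersect the basins of attraction of the origin for two gradient flows. The boundary of the intersection yields the bifurcating solutions. The same argument gives the corresponding theorem of Fadell--Rabinowitz type and a Banach--Hilbert version.
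\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider two $C^1$ functionals $\cL$ and $\hL$ on an open neighborhood $U$ of the origin in a real Hilbert space $H$, both having $0$ as a critical point, and put $\cL_\lambda=\cL-\lambda\hL$. The equation
\begin{equation}\label{e:main}
\nabla\cL_\lambda(u)=0,\qquad (\lambda,u)\in\R\times U,
\end{equation}
is solved by $u=0$ for every $\lambda$. One calls $(\lambda^*,0)$ a {\it bifurcation point} if it is a limit of solutions with $u\ne0$. The variational study of such points goes back to Krasnosel'skii \cite{Kra}. For $\cL\in C^2$ and $\hL(u)=\frac12\|u\|^2$, Rabinowitz \cite{Rab} proved an alternative at each isolated eigenvalue $\lambda^*$ of $\cL''(0)$ of finite multiplicity: nontrivial solutions accumulate at $0$ for $\lambda=\lambda^*$, or there is one on each side of $\lambda^*$, or there are two on one side. Fadell and Rabinowitz \cite{FaRa1,FaRa2} found more solutions in the presence of symmetry. For other proofs and extensions see \cite{Ch,ChWa,IoSch,CorH,Can}.

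The functionals of quasilinear elliptic problems are usually not $C^2$. With them in view, Lu \cite[Theorem~4.2]{Lu} established the alternative for gradients which are only G\^ateaux differentiable. His proof combines the Morse theory for non-$C^2$ functionals of \cite{Lu19} with a finite-dimensional bifurcation theorem which Canino \cite{Can} derived from work of Ioffe and Schwartzman \cite{IoSch}. Our purpose is to prove Lu's theorem, stated below as Theorem~\ref{th:main}, without either ingredient. We use only elementary Hilbert space theory, the contraction principle, and the local theory of ordinary differential equations.

({\bf Notations}. The inner product and norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\mathscr L_s(H)$ consists of the bounded self-adjoint operators. Open and closed balls in a space $Y$ are written $B_Y(0,r)$ and $\bar B_Y(0,r)$. The G\^ateaux derivative of a gradient $\nabla f$ is denoted by $f''$. The {\it Morse index} of a self-adjoint operator is the maximal dimension of a subspace on which its quadratic form is negative definite.)

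Fix $\lambda^*\in\R$. We work under the following assumptions.

\begin{hypothesis}\label{hyp:1}
$\cL\in C^1(U,\R)$ and $\nabla\cL(0)=0$. At each $x\in U$ the gradient has a G\^ateaux derivative $\cL''(x)=P(x)+Q(x)$, where $P(x),Q(x)\in\mathscr L_s(H)$, $Q(x)$ is compact, and
\begin{enumerate}
\item[(D2)] $P(x)u\to P(0)u$ as $x\to0$, for each $u\in H$;
\item[(D3)] $\|Q(x)-Q(0)\|\to0$ as $x\to0$;
\item[(D4)] there is $c_0>0$ such that $(P(x)u,u)\ge c_0\|u\|^2$ for all $u\in H$ and all $x$ near $0$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
$\hL\in C^1(U,\R)$ and $\nabla\hL(0)=0$. At each $x\in U$ the gradient has a G\^ateaux derivative $\hL''(x)\in\mathscr L_s(H)$, and $\|\hL''(x)-\hL''(0)\|\to0$ as $x\to0$. If $\lambda^*\ne0$, then $\hL''(0)$ is compact.
\end{hypothesis}

Both hold under the assumptions of \cite[Theorem~4.2]{Lu}, including its non-compact case $\lambda^*=0$. We have kept the labels of \cite{Lu}. Its condition (D1) is void, because the dense subspace occurring there is all of $H$ in that theorem. Its condition (D4) is stated along sequences $x_k\to0$ and implies ours: otherwise choose $x_k$ with $\|x_k\|<1/k$ at which the bound with constant $1/k$ fails.

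We write
$$
F_\lambda=\nabla\cL_\lambda,\qquad A_\lambda=\cL_\lambda''(0),\qquad
\nu_\lambda=\dim\ker A_\lambda,\qquad \mu_\lambda=\hbox{the Morse index of }A_\lambda,
$$
and call $\lambda$ an {\it eigenvalue} if $\nu_\lambda>0$.

The proof rests on two observations. First, (D2) and the uniform boundedness principle make $F_\lambda$ Lipschitz near $0$. Hence the contraction principle reduces (\ref{e:main}) to finding critical points of functions $f_\lambda$ on $\ker A_{\lambda^*}$, and these functions have gradient flows and have Hessians at $0$. Linear algebra shows that the Hessian is positive definite for parameters $\alpha$ on one side of $\lambda^*$ and negative definite for parameters $\beta$ on the other.

Second, let $O$ be the set of points which flow to $0$ both under descent of $f_\alpha$ and under ascent of $f_\beta$. On $O$ we have $f_\beta\le0\le f_\alpha$. Since the two functions are uniformly close, both are almost zero on $O$, so trajectories starting in $O$ have too little energy to travel far. Thus $O$ is automatically a small neighborhood of $0$, and the trajectories starting on its boundary give the required solutions.

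Section~\ref{sec:red} contains the reduction. Section~\ref{sec:rab} completes the proof of the main theorem and compares it with earlier proofs. Sections~\ref{sec:equiv} and~\ref{sec:BH} are supplements which treat the equivariant and the Banach--Hilbert versions.

\section{Preliminaries: reduction to the kernel}\label{sec:red}

Assume Hypotheses~\ref{hyp:1} and~\ref{hyp:2}. Let $H^-$, $Z$ and $H^+$ be the spectral subspaces of $A_{\lambda^*}$ for $(-\infty,0)$, $\{0\}$ and $(0,\infty)$. Put $W=H^+\oplus H^-$ and $Ju=u^+-u^-$, where $u^\pm$ is the orthogonal projection of $u$ onto $H^\pm$. Then $J\in\mathscr L_s(H)$ has kernel $Z$, range $W$ and norm at most $1$, and $(A_{\lambda^*}w,Jw)>0$ for $w\in W\setminus\{0\}$.

Let $(\lambda_k,x_k)\to(\lambda^*,0)$ and $T_k=\cL''_{\lambda_k}(x_k)$. Then $T_k-P(x_k)$ converges in norm to the compact operator $Q(0)-\lambda^*\hL''(0)$. So (D2) and (D4) give
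\begin{equation}\label{e:seq}
T_ku\to A_{\lambda^*}u\quad\forall u\in H,\qquad\quad
(T_kv_k,v_k)\ge c_0\|v_k\|^2+o(1)\quad\hbox{if }v_k\rightharpoonup0.
\end{equation}
Taking $T_k=A_{\lambda^*}$, we see that $H^-\oplus Z$ contains no infinite orthonormal sequence. Hence $\mu_{\lambda^*}=\dim H^-$ and $\nu_{\lambda^*}=\dim Z$ are finite.

\begin{lemma}\label{lem:est}
There are $\eta>0$ and $0<c<M$ such that $\bar B_H(0,2\eta)\subset U$ and, for $|\lambda-\lambda^*|\le\eta$ and $\|x\|\le2\eta$,
$$
\|\cL''_\lambda(x)\|\le M,\qquad (J\cL''_\lambda(x)w,w)\ge c\|w\|^2\quad\forall w\in W.
$$
\end{lemma}

\begin{proof}
Every sequence $(T_k)$ as above is bounded, by the uniform boundedness principle. This gives the first estimate. If the second fails for all $\eta$ and $c$, there are such a sequence and unit vectors $w_k\in W$ with $(T_kw_k,Jw_k)<1/k$. We may assume $w_k\rightharpoonup w\in W$. Put $v_k=w_k-w$. Since $\dim H^-<\infty$, we have $Jv_k-v_k=-2v_k^-\to0$. By (\ref{e:seq}),
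\begin{align*}
(T_kw_k,Jw_k)&=(T_kw,Jw_k)+(v_k,T_kJw)+(T_kv_k,Jv_k)\\
&\ge (A_{\lambda^*}w,Jw)+c_0\|v_k\|^2+o(1).
\end{align*}
If $w\ne0$, the first term on the right is positive. If $w=0$, then $\|v_k\|=1$. Either way we have a contradiction.
\end{proof}

\begin{proposition}\label{prop:red}
There are $\epsilon>0$ and, for $\lambda$ near $\lambda^*$, maps $u_\lambda:B_Z(0,\epsilon)\to U$ with $u_\lambda(z)\in z+W$ and $u_\lambda(0)=0$, such that the functions $f_\lambda(z)=\cL_\lambda(u_\lambda(z))-\cL_\lambda(0)$ have the following properties.
\begin{enumerate}
\item[\rm(i)] $\nabla f_\lambda(z)=F_\lambda(u_\lambda(z))$. Both $u_\lambda(z)$ and $\nabla f_\lambda(z)$ are continuous in $(\lambda,z)$ and Lipschitz in $z$.
\item[\rm(ii)] For each $\lambda$ we have $\nabla f_\lambda(z)=S_\lambda z+o(\|z\|)$ as $z\to0$, where $S_\lambda$ is a symmetric operator on $Z$ of Morse index $\mu_\lambda-\mu_{\lambda^*}$. It is invertible if $\nu_\lambda=0$.
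\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1} ({\it The reduction}). Let $|\lambda-\lambda^*|\le\eta$ and $x,y\in\bar B_H(0,2\eta)$. Lemma~\ref{lem:est} and the mean value theorem for the functions $t\mapsto(F_\lambda(y+t(x-y)),h)$, $h\in H$, give
\begin{gather*}
\|F_\lambda(x)-F_\lambda(y)\|\le M\|x-y\|,\\
(JF_\lambda(x)-JF_\lambda(y),x-y)\ge c\|x-y\|^2\quad\hbox{if }x-y\in W.
\end{gather*}
Being bounded and affine in $\lambda$, the map $F_\lambda(x)$ is in fact Lipschitz in $(\lambda,x)$ on this set.

Put $q=(1-c^2/M^2)^{1/2}$ and $\epsilon=(1-q)\eta$. For $z\in B_Z(0,\epsilon)$ define
$$
\Phi(w)=w-cM^{-2}JF_\lambda(z+w),\qquad w\in\bar B_W(0,\eta).
$$
Expanding $\|\Phi(w)-\Phi(w')\|^2$ and using the two inequalities, we see that $\Phi$ is $q$-Lipschitz. Also $\|\Phi(0)\|\le\|z\|<(1-q)\eta$. So $\Phi$ is a contraction of $\bar B_W(0,\eta)$ into itself. Write its fixed point as $u_\lambda(z)-z$. Then $u_\lambda(0)=0$ and $F_\lambda(u_\lambda(z))\in\ker J=Z$, and the second inequality gives
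\begin{equation}\label{e:err}
c\,\|z+w-u_\lambda(z)\|\le\|JF_\lambda(z+w)\|\qquad\forall w\in\bar B_W(0,\eta).
\end{equation}
For $w=u_{\lambda'}(z')-z'$ the right side is at most $\|F_\lambda(z+w)-F_{\lambda'}(z'+w)\|$. Hence $u_\lambda(z)$ is Lipschitz in $(\lambda,z)$. Since $\cL_\lambda$ is $C^1$ and $F_\lambda(u_\lambda(z))\perp W$, it follows that
\begin{align*}
f_\lambda(z+h)-f_\lambda(z)&=\bigl(F_\lambda(u_\lambda(z)),\,u_\lambda(z+h)-u_\lambda(z)\bigr)+o(\|h\|)\\
&=\bigl(F_\lambda(u_\lambda(z)),h\bigr)+o(\|h\|).
\end{align*}
This proves (i).

\smallskip\noindent
{\bf Step 2} ({\it The Hessian at $0$}). Fix $\lambda$. By Lemma~\ref{lem:est} and the Lax--Milgram theorem, $JA_\lambda|_W:W\to W$ is invertible. Define
$$
Ez=z-(JA_\lambda|_W)^{-1}JA_\lambda z,\qquad S_\lambda z=A_\lambda Ez\qquad(z\in Z).
$$
Then $Ez\in z+W$ and $JS_\lambda=0$, so $S_\lambda$ maps $Z$ to $Z$. As $x\to0$, the operators $\cL''_\lambda(x)$ converge to $A_\lambda$ pointwise, hence in norm on the finite-dimensional space $EZ$. The mean value theorem therefore gives $F_\lambda(Ez)=S_\lambda z+o(\|z\|)$. Now (\ref{e:err}) with $w=Ez-z$ yields $u_\lambda(z)=Ez+o(\|z\|)$. Since $F_\lambda$ is Lipschitz, $\nabla f_\lambda(z)=S_\lambda z+o(\|z\|)$.

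\smallskip\noindent
{\bf Step 3} ({\it The Morse index}). Let $b(u,v)=(A_\lambda u,v)$. For $z,z'\in Z$ and $w\in W$,
$$
b(Ez,w)=0,\qquad b(Ez,Ez')=(S_\lambda z,z').
$$
So $S_\lambda$ is symmetric, and $H=EZ\oplus W$ is a $b$-orthogonal sum. Write $Z=Z^-\oplus Z^+$, with $S_\lambda$ negative definite on $Z^-$ and nonnegative on $Z^+$. By Lemma~\ref{lem:est}, $b$ is negative definite on $H^-$ and positive definite on $H^+$. Thus $b$ is negative definite on $EZ^-\oplus H^-$ and nonnegative on the complementary space $EZ^+\oplus H^+$. Hence $\mu_\lambda=\dim Z^-+\mu_{\lambda^*}$. Finally, $S_\lambda=A_\lambda E$ is injective if $A_\lambda$ is.
\end{proof}

\section{The bifurcation theorem of Rabinowitz type}\label{sec:rab}

\subsection{A finite-dimensional theorem}

The following statement concerns just two functions and involves no parameter.

\begin{theorem}\label{th:basins}
Let $Z$ be a Euclidean space with $0<\dim Z<\infty$, and let $a,r>0$. Let $g_1,g_2$ be functions on $\Omega=B_Z(0,3r)$ which vanish at $0$ and have Lipschitz gradients. Assume for $i=1,2$ that
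\begin{enumerate}
\item[\rm(a)] $(\nabla g_i(z),z)\ge\kappa\|z\|^2$ for some $\kappa>0$ and all $z$ near $0$;
\item[\rm(b)] $\|\nabla g_i(z)\|\ge a$ for $r\le\|z\|<3r$;
\item[\rm(c)] $g_1+g_2<ar$ on $\Omega$.
\end{enumerate}
Then either each of $g_1,g_2$ has a nonzero critical point, or one of them has two.
\end{theorem}

\begin{proof}
Let $\varphi_i^t$ be the local flow of $-\nabla g_i$ in $\Omega$. Let $O_i$ be the basin of $0$, that is, the set of $z\in\Omega$ such that $\varphi_i^t(z)$ exists for all $t\ge0$ and tends to $0$ as $t\to\infty$. It is invariant under $\varphi_i$ in both directions of time, and $g_i\ge0$ on it. By (a) it contains a ball around $0$, so it is open and path connected. Put
$$
O=O_1\cap O_2.
$$

\noindent
{\bf Step 1} ({\it For both flows, forward trajectories starting in $\overline O$ stay in $\bar B_Z(0,2r)$}).
Let $z\in O$ and $z(t)=\varphi_i^t(z)$. Since $g_1(z)$ and $g_2(z)$ are both nonnegative, (c) gives $g_i(z)<ar$. Suppose that $\|z(t_0)\|\ge2r$ for some $t_0\ge0$, and let $t_1$ be the first later time with $\|z(t_1)\|=r$. By (b),
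$$
g_i(z)\ge g_i(z(t_0))-g_i(z(t_1))=\int_{t_0}^{t_1}\|\nabla g_i(z(t))\|\,\|\dot z(t)\|\,dt\ge ar,
$$
a contradiction. This proves the claim for $z\in O$, and continuous dependence on initial values extends it to $z\in\overline O$. In particular these trajectories exist for all $t\ge0$. Moreover $\partial O$ is a compact subset of $\Omega\setminus\{0\}$ which meets every ray from $0$, so it has at least two points.

\smallskip\noindent
{\bf Step 2} ({\it If $\partial O\not\subset O_i$, then $g_i$ has a nonzero critical point}).
Take $z\in\partial O\setminus O_i$. By Step~1 its forward $\varphi_i$-trajectory stays in the compact set $\bar B_Z(0,2r)\setminus O_i$, which does not contain $0$. As $g_i$ is bounded there, $\int_0^\infty\|\nabla g_i(\varphi_i^t(z))\|^2dt<\infty$. So the minimum of $\|\nabla g_i\|$ on this set is zero.

\smallskip\noindent
{\bf Step 3} ({\it The remaining case}).
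By Step~2 and symmetry we may assume $\partial O\subset O_2$. Then $\partial O\cap O_1\subset\partial O\cap O=\emptyset$. Since $O_1$ is connected, $O=O_1$. Hence $\partial O$ is invariant under $\varphi_1$ in both directions of time. At any point $z$ where $g_1|_{\partial O}$ attains its maximum or its minimum we therefore have
$$
0=\frac{d}{dt}\Big|_{t=0}g_1(\varphi_1^t(z))=-\|\nabla g_1(z)\|^2 .
$$
There are at least two such points, because $\partial O$ is compact and has at least two points.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem~4.2]{Lu}}]\label{th:main}
Under Hypotheses~\ref{hyp:1} and~\ref{hyp:2}, let $\lambda^*$ be an isolated eigenvalue. Suppose that $\mu_\lambda=\mu_{\lambda^*}$ on a deleted half neighborhood $\Lambda_1$ of $\lambda^*$, and that $\mu_\lambda=\mu_{\lambda^*}+\nu_{\lambda^*}$ on a deleted half neighborhood $\Lambda_2$ on the other side. Then at least one of the following holds.
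\begin{enumerate}
\item[\rm(i)] The solution $(\lambda^*,0)$ of (\ref{e:main}) is not isolated among the solutions in $\{\lambda^*\}\times U$.
\item[\rm(ii)] For each $\lambda\ne\lambda^*$ near $\lambda^*$, (\ref{e:main}) has a nontrivial solution, which tends to $0$ as $\lambda\to\lambda^*$.
\item[\rm(iii)] For each $\lambda$ in some deleted half neighborhood of $\lambda^*$, (\ref{e:main}) has two distinct nontrivial solutions, which tend to $0$ as $\lambda\to\lambda^*$.
\end{enumerate}
In every case $(\lambda^*,0)$ is a bifurcation point.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:red}(i), $u_\lambda$ maps the nonzero critical points of $f_\lambda$ injectively to nontrivial solutions of (\ref{e:main}). Suppose that alternative (i) fails. Then for some $r\in(0,\epsilon/3)$ the origin is the only critical point of $f_{\lambda^*}$ in $\bar B_Z(0,3r)$. By compactness, all critical points of $f_\lambda$ in this ball tend to $0$ as $\lambda\to\lambda^*$, and so do the corresponding solutions. Let $N(\lambda)\le\infty$ be the number of nonzero critical points of $f_\lambda$ in $\Omega=B_Z(0,3r)$.

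Let $2a>0$ be the minimum of $\|\nabla f_{\lambda^*}(z)\|$ for $r\le\|z\|\le3r$. Shrink $\Lambda_1$ and $\Lambda_2$ so that for all $\lambda\in\Lambda_1\cup\Lambda_2$,
\begin{equation}\label{e:close}
\nu_\lambda=0\qquad\hbox{and}\qquad\sup_\Omega\|\nabla f_\lambda-\nabla f_{\lambda^*}\|<a/6 .
\end{equation}
Take any $\alpha\in\Lambda_1$ and $\beta\in\Lambda_2$, and put $g_1=f_\alpha$, $g_2=-f_\beta$. By Proposition~\ref{prop:red}(ii), $S_\alpha$ and $-S_\beta$ are positive definite, which gives (a) of Theorem~\ref{th:basins}. Condition (b) follows from (\ref{e:close}). So does (c), because $g_1+g_2$ vanishes at $0$ and its gradient has norm less than $a/3$ on $\Omega$. Hence
\begin{equation}\label{e:count}
N(\alpha)+N(\beta)\ge2\qquad\forall\alpha\in\Lambda_1,\ \forall\beta\in\Lambda_2 .
\end{equation}
If $N\ge1$ on $\Lambda_1\cup\Lambda_2$, then (ii) holds. Otherwise $N$ vanishes at some point on one side. Then (\ref{e:count}) gives $N\ge2$ on the whole of the other side, and (iii) holds.
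\end{proof}

\subsection{Comparison with earlier proofs}

\subsubsection*{The reduction}
The proof in \cite{Lu} computes the critical groups of $\cL_\lambda$ by a parameterized Morse--Palais lemma. It transfers them to the reduced function by parameterized splitting and shifting theorems, and then applies the characterization of local extrema by critical groups. The first three results are taken from \cite{Lu19}, where a special implicit function theorem for G\^ateaux differentiable gradients is also developed. Section~\ref{sec:red} replaces all of this.

Once the Lipschitz bound has been noticed, the devices in Section~\ref{sec:red} are known ones. The second estimate of Lemma~\ref{lem:est} merges three estimates of Lu, and the weak convergence argument is a shortened form of his; see the proof of \cite[Theorem~A.3]{Lu}. The sign change $J$ comes from saddle point reduction (see Amann \cite{Am}), and the contraction $\Phi$ is Zarantonello's \cite{Za}. Step~3 of Proposition~\ref{prop:red} is Haynsworth's inertia formula for a Schur complement \cite{Ha}.

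\subsubsection*{The finite-dimensional part}
Theorem~\ref{th:basins} takes the place of \cite[Theorem~5.1]{Can}, which is quoted in \cite{Lu}. The proofs of the alternative in \cite{Rab,CorH} and in Lu's later note \cite{Lu23} distinguish whether $0$ is a minimum, a maximum or a saddle of $f_{\lambda^*}$. They then use deformations, the mountain pass theorem or Morse relations in suitably chosen neighborhoods. The finite-dimensional results of \cite{IoSch,CorH,Can,Lu23} allow less regular functions and degenerate extrema. Proposition~\ref{prop:red} shows that this generality is not needed for Theorem~\ref{th:main}.

Looking for critical points on the boundary of one basin is a familiar idea (see Liu and Sun \cite{LiuSun}), and the estimate of the energy lost in crossing a shell is standard. The closest earlier argument is that of Li and Wang \cite[\S4.1]{LiWa}, who build on the attractor bifurcation theory of Ma and Wang. When $0$ is an attractor or a repeller at $\lambda^*$, they confine one basin by means of a Lyapunov function and use its invariant boundary, as in our Step~3. They treat the remaining case separately. We know of no earlier use of the intersection of two basins belonging to different parameters. It is this intersection which removes both the classification of $f_{\lambda^*}$ and the construction of a confining neighborhood.

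\section{Bifurcation in the equivariant case}\label{sec:equiv}

Let $G$ be $\mathbb Z_2=\{\pm{\rm id}\}$ or $S^1$, acting orthogonally on $Z$ with $0$ as its only fixed point. Put $d=\dim Z$ in the first case and $d=\frac12\dim Z$ in the second. Let $\gamma$ be Krasnosel'skii's genus or Benci's $S^1$-index, respectively. For compact invariant subsets of $Z\setminus\{0\}$ it takes nonnegative integer values and has the following standard properties; see \cite[Chapter~7]{Rab86}, \cite{Be} and \cite[Chapters~5, 6]{MaWi}.
\begin{enumerate}
\item[(I1)] $\gamma(\emptyset)=0$ and $\gamma(K\cup K')\le\gamma(K)+\gamma(K')$. If there is a continuous equivariant map $K\to K'$, then $\gamma(K)\le\gamma(K')$.
\item[(I2)] A finite union of nonzero orbits has a bounded invariant open neighborhood $V$ with $0\notin\overline V$ and $\gamma(\overline V)\le1$.
\item[(I3)] (Borsuk--Ulam) $\gamma(\partial O)=d$ for every bounded invariant open neighborhood $O$ of $0$.
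\end{enumerate}

\begin{theorem}\label{th:basinsG}
In Theorem~\ref{th:basins} let $g_1,g_2$ be $G$-invariant, and let $N_i$ be the number of nonzero critical $G$-orbits of $g_i$. Then $N_1+N_2\ge d$.
\end{theorem}

\begin{proof}
Let $K_i$ be the set of points whose forward $\varphi_i$-trajectory stays in $\bar B_Z(0,2r)\setminus O_i$. It is compact, $G$-invariant and forward invariant under $\varphi_i$. Each point of $\partial O$ lies outside $O_1$ or outside $O_2$, so Step~1 of Theorem~\ref{th:basins} gives $\partial O\subset K_1\cup K_2$. Since $O$ is $G$-invariant, $\gamma(K_1)+\gamma(K_2)\ge d$ by (I1) and (I3).

It remains to show $\gamma(K_i)\le N_i$, which is the usual Lusternik--Schnirelmann argument. Assume $N_i<\infty$, drop the subscript, and put $K^s=K\cap\{g\le s\}$. Given $s$, let $V$ be a neighborhood as in (I2) of the critical points in $K$ at level $s$, with $V=\emptyset$ if there are none. We have $g\circ\varphi^1<s$ on $K^s\setminus V$. By compactness, $\varphi^1(K^{s+\delta}\setminus V)\subset K^{s-\delta}$ for some $\delta>0$. Hence $\gamma(K^{s+\delta})\le\gamma(K^{s-\delta})+\gamma(\overline V)$. So the nondecreasing function $s\mapsto\gamma(K^s)$, which runs from $0$ to $\gamma(K)$, jumps only at levels of critical points in $K$, and by at most $1$ at each.
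\end{proof}

We obtain Lu's extension of the theorems of \cite{FaRa1,FaRa2}, without their cohomological index.

\begin{theorem}[{\cite[Theorem~5.9]{Lu}}]\label{th:FR}
In Theorem~\ref{th:main} let $G=\{\pm{\rm id}\}$ or $S^1$ act orthogonally on $H$, preserving $U$, $\cL$ and $\hL$ and fixing no nonzero point of $Z=\ker A_{\lambda^*}$. If alternative {\rm(i)} fails, there are integers $n_1,n_2\ge0$ with $n_1+n_2\ge d$ such that, for $\lambda\in\Lambda_i$ near $\lambda^*$, (\ref{e:main}) has at least $n_i$ distinct $G$-orbits of nontrivial solutions, which tend to $0$ as $\lambda\to\lambda^*$.
\end{theorem}

\begin{proof}
The action commutes with $F_\lambda$ and $A_{\lambda^*}$, hence with $J$. By uniqueness of the fixed point of $\Phi$, the map $u_\lambda$ is equivariant, so $f_\lambda$ is invariant. In the proof of Theorem~\ref{th:main} let $N(\lambda)$ count orbits. Theorem~\ref{th:basinsG} turns (\ref{e:count}) into $N(\alpha)+N(\beta)\ge d$. Take $n_i=\min\{d,\min_{\Lambda_i}N\}$.
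\end{proof}

\section{Bifurcation in the Banach--Hilbert setting}\label{sec:BH}

The proof of Theorem~\ref{th:main} uses the two hypotheses only through Proposition~\ref{prop:red}. When the gradient is $C^1$ on a smaller Banach space, the classical implicit function theorem supplies that proposition.

\begin{hypothesis}\label{hyp:3}
$X$ is a Banach space, continuously and densely embedded in $H$, and $U$ is an open neighborhood of $0$ in $X$. For $\lambda$ near $\lambda^*$, the functionals $\cL_\lambda\in C^1(U,\R)$ satisfy $d\cL_\lambda(x)[u]=(F_\lambda(x),u)$, where $F_\lambda\in C^1(U,X)$ and $F_\lambda(0)=0$. Both $F_\lambda(x)$ and $F'_\lambda(x)$ are norm continuous in $(\lambda,x)$, and $F_\lambda'(0)$ is the restriction of some $A_\lambda\in\mathscr L_s(H)$. The numbers $\mu_{\lambda^*}$ and $\nu_{\lambda^*}$ are finite, $Z=\ker A_{\lambda^*}$ lies in $X$, and $A_{\lambda^*}$ restricts to an automorphism of $X\cap Z^\perp$.
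\end{hypothesis}

\begin{theorem}\label{th:BH}
With Hypothesis~\ref{hyp:3} in place of Hypotheses~\ref{hyp:1} and~\ref{hyp:2}, Theorem~\ref{th:main} holds for the equation $F_\lambda(u)=0$ and the topology of $X$.
\end{theorem}

\begin{proof}
Define $H^\pm$ and $W=Z^\perp$ as before, and let $\Pi$ be the orthogonal projection onto $W$; it restricts to a bounded operator on $X$. Solve $\Pi F_\lambda(z+w)=0$ for $w\in X\cap W$ by the implicit function theorem. This gives $u_\lambda(z)=z+w$, continuous in $(\lambda,z)$ and $C^1$ in $z$. The chain rule gives Proposition~\ref{prop:red}(i) on a small ball, and also the expansion in (ii), with $E=u_\lambda'(0)$ and $S_\lambda=A_\lambda E$.

To repeat Step~3 of that proposition we need $\pm(A_\lambda w,w)>0$ on $H^\pm\setminus\{0\}$. We use an inequality of Krein and Lax (see \cite{Lax}). If $T$ is a bounded operator on a closed subspace of $X$, symmetric for $(\cdot,\cdot)$ and of spectral radius $\rho(T)$, then
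\begin{equation}\label{e:KL}
\|Tx\|\le\rho(T)\|x\|.
\end{equation}
Indeed, for $\|x\|=1$, iterating $\|Tx\|^2\le\|T^2x\|$ gives $\|Tx\|\le\|T^nx\|^{1/n}$ for $n=2^k$, and we let $k\to\infty$. Applied to the inverse of $A_{\lambda^*}|_{X\cap W}$, (\ref{e:KL}) shows by density that $A_{\lambda^*}$ is bounded below in norm on $W$. So it is uniformly definite on each of $H^\pm$. Applied to $F'_\lambda(0)-F'_{\lambda^*}(0)$, it shows that $A_\lambda\to A_{\lambda^*}$ in $\mathscr L_s(H)$. The required signs follow for $\lambda$ near $\lambda^*$. Thus Proposition~\ref{prop:red} holds, and the proof of Theorem~\ref{th:main} applies unchanged.
\end{proof}

\begin{remark}
Theorem~\ref{th:BH} contains the alternative in \cite[Theorem~6.1]{Lu}. Only the automorphism condition needs checking. There $0$ is isolated in the spectrum of $A_{\lambda^*}|_X$, so $X=X_0\oplus X_1$, where the operator has spectral radius zero on $X_0$ and is an automorphism of $X_1$. By (\ref{e:KL}) we get $X_0=Z$, and then $X_1=A_{\lambda^*}X_1=X\cap Z^\perp$. Theorem~\ref{th:BH} also gives \cite[Theorem~4.6]{Lu} for families with $F_\lambda(x)$ and $F_\lambda'(x)$ jointly continuous, since condition (C) there yields the automorphism condition. We make no claim about that theorem without this continuity.
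\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, Saddle points and multiple solutions of differential equations, {\it Math. Z.} {\bf 169} (1979), 127--166.

\bibitem{Be} V. Benci, A geometrical index for the group $S^1$ and some applications to the study of periodic solutions of ordinary differential equations, {\it Comm. Pure Appl. Math.} {\bf 34} (1981), 393--432.

\bibitem{Can} A. Canino, Variational bifurcation for quasilinear elliptic equations, {\it Calc. Var. Partial Differential Equations} {\bf 18} (2003), 269--286.

\bibitem{Ch} K.-C. Chang, {\it Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{ChWa} K.-C. Chang and Z.-Q. Wang, Notes on the bifurcation theorem, {\it J. Fixed Point Theory Appl.} {\bf 1} (2007), 195--208.

\bibitem{CorH} J.-N. Corvellec and A. Hantoute, Homotopical stability of isolated critical points of continuous functionals, {\it Set-Valued Anal.} {\bf 10} (2002), 143--164.

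\bibitem{FaRa1} E. R. Fadell and P. H. Rabinowitz, Bifurcation for odd potential operators and an alternative topological index, {\it J. Funct. Anal.} {\bf 26} (1977), 48--67.

\bibitem{FaRa2} E. R. Fadell and P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, {\it Invent. Math.} {\bf 45} (1978), 139--174.

\bibitem{Ha} E. V. Haynsworth, Determination of the inertia of a partitioned Hermitian matrix, {\it Linear Algebra Appl.} {\bf 1} (1968), 73--81.

\bibitem{IoSch} A. Ioffe and E. Schwartzman, An extension of the Rabinowitz bifurcation theorem to Lipschitz potential operators in Hilbert spaces, {\it Proc. Amer. Math. Soc.} {\bf 125} (1997), 2725--2732.

\bibitem{Kra} M. A. Krasnosel'skii, {\it Topological Methods in the Theory of Nonlinear Integral Equations}, Macmillan, New York, 1964.

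\bibitem{Lax} P. D. Lax, Symmetrizable linear transformations, {\it Comm. Pure Appl. Math.} {\bf 7} (1954), 633--647.

\bibitem{LiWa} D. Li and Z.-Q. Wang, Local and global dynamic bifurcations of nonlinear evolution equations, arXiv:1612.08128.

\bibitem{LiuSun} Z. Liu and J. Sun, Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations, {\it J. Differential Equations} {\bf 172} (2001), 257--299.

\bibitem{Lu19} G. Lu, Morse theory methods for a class of quasi-linear elliptic systems of higher order, arXiv:1709.02337.

\bibitem{Lu} G. Lu, Parameterized splitting theorems and bifurcations for potential operators, Part I: Abstract theory, arXiv:2111.08689.

\bibitem{Lu23} G. Lu, A note on bifurcation theorems of Rabinowitz type, arXiv:2302.10045.

\bibitem{MaWi} J. Mawhin and M. Willem, {\it Critical Point Theory and Hamiltonian Systems}, Springer, 1989.

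\bibitem{Rab} P. H. Rabinowitz, A bifurcation theorem for potential operators, {\it J. Funct. Anal.} {\bf 25} (1977), 412--424.

\bibitem{Rab86} P. H. Rabinowitz, {\it Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, Amer. Math. Soc., 1986.

\bibitem{Za} E. H. Zarantonello, {\it Solving functional equations by contractive averaging}, Technical Summary Report 160, Mathematics Research Center, Madison, 1960.

\end{thebibliography}

\end{document}
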